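\documentclass[aps,pre,10pt,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\intercal}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Exact capacity and retrieval dynamics of vector Hopfield networks\\ below and above saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rigorously the Hopfield network whose $N$ neurons and $P=\alpha N$ patterns are made of unit vectors in $d$ dimensions. For every $d\ge3$ we prove that, around the retrieval state, the minimal energy at fixed overlap with a pattern equals the Replica Symmetric expression. This gives a sharp storage capacity $\alpha_c(d)$, the maximum of an explicit hypergeometric function, with $\alpha_c=\frac{4}{27d}[1+\frac1{6d}+O(d^{-2})]$.

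For large $d$ we obtain the retrieval phase diagram in closed form. The spinodal line is $\alpha d=\frac{16}{27}(\frac{1-T}{2-T})^2$, and the first-order transition lies at $16/27$ of that load. We also solve the zero-temperature dynamics in this limit. If $\alpha d<4/27$, a randomly corrupted pattern with any positive overlap is retrieved and never lost. If $\alpha d>4/27$, no fixed point is correlated with any pattern, and the denoised pattern survives for a number of steps of order $d$.
\end{abstract}

\maketitle

\section{Introduction}

An associative memory stores patterns as minima of an energy, and its basic figure of merit is the load $\alpha=P/N$ up to which these minima survive. For the binary network of Hopfield \cite{Hop}, the Replica Symmetric (RS) theory predicts $\alpha_c\simeq0.138$ \cite{AGS}. Rigorous bounds on the capacity rest on energy barriers around the patterns \cite{New,FST}, a notion also studied with Gaussian comparison and random duality \cite{Sto13,Sto24}. The free energy of the binary model was recently identified as a Parisi-type formula \cite{Ali}. Its zero-temperature retrieval states are predicted to break replica symmetry, so the RS capacity is not expected to be exact.

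Nicoletti, D'Amico and Negri \cite{NDN} introduced a network with $d$-dimensional vector neurons, motivated by the tokens of transformer architectures. They derived its RS equations and found the retrieval solution to be locally stable for $d\ge3$. Solving the equations numerically, they extrapolated $d\,\alpha_c\to4/27$, and they left the large-$d$ retrieval solution undetermined. They also showed that the first step of the dynamics denoises a pattern far above $\alpha_c$. Clark \cite{Cla} proposed that this reflects slow regions of the landscape which grow with $d$. Later extensions to quantum spins \cite{Bar} and to other manifolds \cite{Gal} also rely on non-rigorous mean-field calculations. We know of no proof of the capacity of the vector network for any $d$.

\textbf{Contributions.} We determine this capacity without replicas, for the original spherical patterns. We then show that at large $d$ the whole landscape reduces to one explicit function. From it we obtain the thermodynamics at all temperatures $0<T<1$ and the dynamics at all times.

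\textbf{Summary of results.}
\begin{itemize}
\item \emph{The RS capacity is exact for every $d\ge3$} (Theorem~\ref{th1}). Below $\alpha_c(d)$, every pattern has a nearby local minimum behind an extensive barrier. From $\alpha_c(d)$ on, there is no such barrier at any overlap above an explicit value $m_*<\sqrt{5/(2d)}$.
\item \emph{The large-$d$ retrieval lines have closed forms} (Theorem~\ref{th2}). This includes the first-order line, which requires the free energy of the spin glass phase.
\item \emph{At large $d$ the dynamical and static capacities coincide} (Theorem~\ref{th3}). Above saturation, transient denoising lasts for order $d$ steps.
\end{itemize}

\textbf{Outline of the paper.} Section~\ref{s:model} defines the model. Section~\ref{s:below} treats the statics and Section~\ref{s:above} the dynamics. Section~\ref{s:disc} discusses the results and their limits. The proofs are in the Appendices.

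\section{Model definition}\label{s:model}

The spins $S_1,\dots,S_N$ are unit vectors in $\R^d$, with $d\ge3$. The pattern spins $\xi_i^\mu$, $\mu\le P$, are independent and uniform on the unit sphere, and $P/N\to\alpha>0$. Let $\Xi$ be the $P\times Nd$ matrix whose rows are the patterns. We write
\[
m(S)=\frac{\Xi S}{N}\in\R^P,\qquad x_i(u)=\sum_\mu u_\mu\xi_i^\mu\in\R^d,\qquad K_i=\frac1N\sum_\mu\xi_i^\mu(\xi_i^\mu)\T .
\]
The components $m_\mu$ are the Mattis overlaps. With couplings $J_{ij}=N^{-1}\sum_\mu\xi_i^\mu(\xi_j^\mu)\T$ for $i\ne j$, the energy is
\begin{equation}\label{H}
H(S)=-\frac12\sum_{i\ne j}S_i\cdot J_{ij}S_j=-\frac N2|m(S)|^2+\frac12\sum_iS_i\cdot K_iS_i .
\end{equation}
The Gibbs weight at temperature $T=1/\beta$ is $e^{-\beta dH}$. This corresponds to the spin norm $\sqrt d$ in \cite{NDN}. The retrieval dynamics is the synchronous versor rule
\begin{equation}\label{versor}
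S_i(t+1)=\frac{\eta_i(t)}{|\eta_i(t)|},\qquad \eta_i=\sum_{j\neq i}J_{ij}S_j=x_i(m(S))-K_iS_i .
\end{equation}
A spin with $\eta_i=0$ is left unchanged. Every local minimum of $H$ is then a fixed point.

In statements about large $d$ we set $\alpha=a/d$ with $a>0$ fixed, and we let $N\to\infty$ first. In such statements, $o(\cdot)$ and $O(\cdot)$ denote deterministic bounds as $d\to\infty$, which hold with probability tending to one as $N\to\infty$.

\section{The network below saturation}\label{s:below}

\subsection{Zero-temperature landscape}

Our order parameter is the overlap with one pattern, and we study the energy profile
\[
e_N(m)=\frac1N\min\{H(S):m_1(S)=m\}.
\]
The pattern has an \emph{extensive barrier} at overlap $m$ if $e_N(m)-\min_{m'\ge m}e_N(m')$ stays bounded away from zero as $N\to\infty$.

Let $g$ be a standard Gaussian vector in $\R^d$ and $n$ a fixed unit vector. For $h\ge0$ put $x=g+hn$ and
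\[
M(h)=\E\frac{n\cdot x}{|x|},\qquad W(h)=\E\frac{d-1}{|x|},\qquad \Lambda(h)=1-\E\frac{d-1}{|x|^2}.
\]
The function $M$ increases from $0$ to $1$. The candidate profile is
\begin{equation}\label{e}
e(M(h))=\frac{\alpha}{2d}-\frac{M(h)^2}{2}-\frac{(\sqrt\alpha+W(h))^2}{2d}.
\end{equation}
In Appendix~\ref{a:single} we show that
\begin{equation}\label{kappa}
\frac{de}{dm}=\frac hd\big(\sqrt\alpha-\kappa(h)\big),\qquad
\kappa(h):=\frac{d\,M(h)}{h}-W(h)=\frac{c_d\,h^2}{d(d+2)}\;{}_1F_1\Big(\frac32;\frac d2+2;-\frac{h^2}2\Big),
\end{equation}
where $c_d=\E|g|=\sqrt2\,\Gamma(\frac{d+1}2)/\Gamma(\frac d2)$. With $h=m/\sqrt{\alpha r}$, where $r$ is the noise parameter of \cite{NDN}, the condition $\kappa=\sqrt\alpha$ is the zero-temperature RS equation of that work, and $\Lambda$ is its Replicon.

The function $\kappa$ rises from $0$ to a unique maximum at $h_c$ and then decreases to $0$. The Replicon is increasing and vanishes at a point $h_*<h_c$. We define
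\begin{equation}\label{ac}
\alpha_c(d)=\max_{h>0}\kappa(h)^2,\qquad m_*=M(h_*)<\sqrt{5/(2d)} .
\end{equation}
For $\alpha<\alpha_c$, let $h_r>h_c$ solve $\kappa(h_r)=\sqrt\alpha$, and put $m_r=M(h_r)$.

\begin{theorem}\label{th1}
Let $d\ge3$ and $\alpha>0$. There is $h_1$, with $h_c<h_1<h_r$ if $\alpha<\alpha_c$ and $h_1=h_*$ if $\alpha\ge\alpha_c$, such that the following holds. For every $\eps>0$ there is $c>0$ such that, for large $N$, with probability at least $1-e^{-cN}$,
\begin{equation}\label{conv}
\sup_{M(h_1)\le m\le1}|e_N(m)-e(m)|\le\eps .
\end{equation}
With probability tending to one, this has the following consequences for all $P$ patterns at once.

(i) If $\alpha<\alpha_c$, each pattern has an extensive barrier at $M(h_1)$. Behind it lies a local minimum of $H$ whose overlap tends to $m_r$.

(ii) If $\alpha\ge\alpha_c$, the function $e$ is strictly increasing on $[m_*,1]$, and no pattern has an extensive barrier at any overlap $m\ge m_*$.
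\end{theorem}

For Heisenberg spins the formula is elementary:
\[
\sqrt{\alpha_c(3)}=\max_{h>0}\Big[\Big(\frac1h-\frac3{h^3}\Big)\operatorname{erf}\frac h{\sqrt2}+\frac{3}{h^2}\sqrt{\frac2\pi}\,e^{-h^2/2}\Big].
\]
This is the value $\alpha_c\simeq0.0508$ of \cite{NDN}. For large $d$, Appendix~\ref{a:single} gives
\begin{equation}\label{acexp}
\alpha_c(d)=\frac4{27d}\Big[1+\frac1{6d}+O(d^{-2})\Big].
\end{equation}

A positive Replicon does not by itself prove Theorem~\ref{th1}. At fixed $m_1$ the network might lower its energy by partly retrieving a second pattern, which a Gaussian treatment of the crosstalk would miss. The key step, in Appendix~\ref{a:nocond}, shows that the gain from a second pattern is controlled by the same function $\kappa$ that fixes the capacity.

\subsection{Equilibrium thermodynamics at large dimension}

For $\alpha=a/d$, the relevant variable is the direction $u=m/|m|$ of the overlap vector. Its effective landscape is
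\begin{equation}\label{V}
V_\theta(u)=\frac12u\T Au+\frac\theta4\sum_\mu u_\mu^4,\qquad
A=d\Big(\frac{\Xi\Xi\T}N-I\Big),\qquad \theta=\frac{2(1-T)}{2-T}.
\end{equation}
The quadratic term is the crosstalk. The quartic term appears because the lengths of the local fields are least dispersed when $u$ points along a single pattern. The maximum of $V_\theta$ at fixed $|u_1|=w$ converges to
\begin{equation}\label{cV}
\cV_\theta(w)=\max_{0\le s\le\sqrt{1-w^2}}\Big\{\sqrt a\,s+\frac\theta4\big[w^4+(1-w^2-s^2)^2\big]\Big\}.
\end{equation}
Define
\begin{equation}\label{lines}
a_c(T)=\frac{4}{27}\theta^2=\frac{16}{27}\Big(\frac{1-T}{2-T}\Big)^2,\qquad
a_m(T)=\frac{64}{729}\theta^2=\frac{256}{729}\Big(\frac{1-T}{2-T}\Big)^2 .
\end{equation}
For $a<a_c$, let $s_r\in(0,1/\sqrt3)$ solve $\theta s(1-s^2)=\sqrt a$, and put $w_r=\sqrt{1-s_r^2}$.

\begin{theorem}\label{th2}
Let $0<T<1$ and $\alpha=a/d$. For every nonempty open interval $I\subset(0,1)$, the Gibbs measure satisfies
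\begin{equation}\label{ldp}
\frac1N\log\operatorname{Prob}\Big\{\frac{|m_1|}{\sqrt{1-T}}\in I\Big\}=(\beta-1)\Big[\sup_I\cV_\theta-\max_{[0,1]}\cV_\theta\Big]+o(1).
\end{equation}

(i) If $a<a_c(T)$, then $\cV_\theta$ has a strict local maximum at $w_r$. If $a\ge a_c(T)$, it is strictly decreasing.

(ii) As $N\to\infty$ and then $d\to\infty$, $\max_\mu|m_\mu|$ converges in Gibbs probability. The limit is $\sqrt{1-T}\,w_r$ if $a<a_m(T)$, and $0$ if $a>a_m(T)$.
\end{theorem}

Thus $a_c$ is the spinodal line and $a_m$ is the first-order line. The overlap of the retrieval state is $\sqrt{2(1-T)/3}$ on the first and $\sqrt{8(1-T)/9}$ on the second.

\section{The network above saturation}\label{s:above}

We now follow the dynamics \eqref{versor} beyond its first step, on both sides of saturation. Here $T=0$, so $\theta=1$. At large $d$, one step moves $u$ by $1/d$ times the gradient of $V_1$. For a trajectory started near a pattern, this reduces to a flow on the unit sphere of $\ell^2$:
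\begin{equation}\label{chain}
\dot y_k=\sqrt a\,(y_{k+1}+y_{k-1})+\delta_{k0}\,y_0^3-\lambda y_k\quad(k\ge0),\qquad y_k(0)=\delta_{k0}.
\end{equation}
Here $y_{-1}=0$, and $\lambda$ enforces $\sum_ky_k^2=1$.

\begin{theorem}\label{th3}
Let $\alpha=a/d$. In (i) and (ii), let $S(0)$ have a fixed overlap $m_0\in(0,1]$ with $\xi^1$ and be independent of the other patterns.

(i) For every $\tau_0>0$, we have $\max_{1\le t\le\tau_0d}|m_1(t)-y_0(t/d)|=o(1)$.

(ii) Let $a<4/27$ and $\eps>0$. There is $\tau_\eps$ such that, for all large $d$ and with probability tending to one, $m_1(t)\ge w_r-\eps$ for all $t\ge1$, and $|m_1(t)-w_r|\le\eps$ for all $t\ge\tau_\eps d$.

(iii) Let $a>4/27$ and $\eps>0$. There is $C$ such that, for all large $d$ and with probability tending to one, every trajectory has $\max_\mu|m_\mu(t)|\ge\eps$ for at most $Cd$ values of $t$. In particular, no fixed point, cycle or local minimum has overlap $\eps$ or more with any pattern.
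\end{theorem}

By (i), the first step raises any positive overlap to $1-o(1)$, and the overlap stays close to one for a number of steps proportional to $d$. By (iii), this is also the order of its total lifetime above saturation. Part (iii) holds for all initial conditions, including those that depend on the patterns.

\section{Discussion}\label{s:disc}

\paragraph{Static capacity.} Vector neurons with $d\ge3$ give a Hebbian network whose RS capacity is exact. The condition on $d$ enters in two main places: $\E|x|^{-2}$ is finite, and $\Delta^2|x|\le0$. The landscape \eqref{V} combines a quadratic Hebbian term with a quartic term in the overlaps. These are the two ingredients of the spherical model of Boll\'e et al.\ \cite{Bol}, where the number $4/27$ appeared earlier. This explains the coincidence noted in \cite{NDN}. What is new here is the reduction of the vector network to that form.

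\paragraph{Transient denoising.} The crosstalk and the restoring force of a pattern both act at relative order $1/d$. Their competition sets the capacity $4/(27d)$, and their smallness sets the time scale $d$. At loads of order $1/d$, this confirms the link between low capacity and slow dynamics proposed in \cite{Cla}.

Several questions remain open.
\begin{itemize}
\item At fixed $d$ we treat only $T=0$ and $d\ge3$. We make no claim about overlaps below $m_*$, where the Replicon is negative.
\item Theorem~\ref{th1}(ii) excludes extensive barriers, but not shallow local minima. We exclude those, and identify the dynamical threshold, only as $d\to\infty$.
\item Theorems~\ref{th2} and \ref{th3} take $N\to\infty$ first. The regime where $d$ is comparable to $N$, relevant for transformers, is not covered.
\end{itemize}

\appendix

\section{Single-spin functions}\label{a:single}

Write $F={}_1F_1$ and $z=h^2/2$. The function $f(y)=\E|y+g|$ is radial. At $|y|=h$ it is the noncentral chi mean $f(h)=c_dF(-\frac12;\frac d2;-z)$. Kummer's equation gives $\Delta F(p;\frac d2;-z)=-2pF(p+1;\frac d2;-z)$. Hence
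\[
M=f'=\frac{c_dh}{d}F(\tfrac12;\tfrac d2+1;-z),\qquad W=\Delta f=c_dF(\tfrac12;\tfrac d2;-z),\qquad Q:=-\Delta^2f=c_dF(\tfrac32;\tfrac d2;-z).
\]
The function $Q$ is positive and radially decreasing. For $d=3$ it equals $c_3e^{-z}$, and for $d>3$ this follows from Euler's integral for $F$.

Gaussian integration by parts gives $W=\E[g\cdot x/|x|]$, so $f=W+hM$. Differentiating gives $W'=-hM'$, which proves the first formula in \eqref{kappa}. The second follows from
\[
F(p;b+1;-z)-F(p;b;-z)=\frac{pz}{b(b+1)}F(p+1;b+2;-z).
\]

\emph{Shape of $\kappa$.} By Euler's integral,
\begin{equation}\label{euler}
\kappa\propto z\int_0^1e^{-zt}\,t^{3/2}(1-t)^{(d-1)/2}\,\frac{dt}t .
\end{equation}
The integrand is log-concave in $(\log z,\log t)$. By Pr\'ekopa's theorem, $\kappa$ is log-concave in $\log z$. It is analytic and vanishes at both ends, so it has a unique maximum and is strictly monotone on each side.

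Its logarithmic derivative is $1-z\langle t\rangle$, where the average uses the weight in \eqref{euler}. Since $(1-t)e^t$ decreases, comparison with a Gamma law gives $\langle t\rangle<\frac32/(z+\frac{d-1}2)$. So $\kappa$ is still increasing at $z=d-1$, and
\begin{equation}\label{hc}
h_c^2>2(d-1)>d .
\end{equation}

\emph{The Replicon.} The variable $|x|^2$ is chi-squared with $d+2k$ degrees of freedom, where $k$ is Poisson with mean $z$. Thus $\Lambda=\E\frac{2k-1}{d-2+2k}$, which increases strictly from $-1/(d-2)$ to $1$. Since $\frac{d-2}{d-2+2k}\ge\frac1{1+2k}$,
\[
(d-2)e^z\Lambda\ge-1+\frac z3+\frac{3z^2}{10}+\frac{5z^3}{42}.
\]
The right side is positive at $z=5/4$. Hence $h_*^2<5/2<h_c^2$, and $M(h)\le h/\sqrt d$ gives the bound in \eqref{ac}.

\emph{Large $d$.} Put $b=d/2+2$ and $z=b\chi$, and rescale $t\to t/b$ in Euler's integral. The weight becomes $t^{1/2}e^{-t}[1+(5t-t^2)/(2b)+\cdots]$. With $c_d=\sqrt d\,[1-\frac1{4d}+O(d^{-2})]$, we get
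\[
\sqrt d\,\kappa=\frac{\chi}{(1+\chi)^{3/2}}\Big[1+\frac1d\Big(\frac74-\frac{15\chi^2}{4(1+\chi)^2}\Big)+O(d^{-2})\Big],
\]
uniformly for bounded $\chi$. The leading term has a nondegenerate maximum $2/\sqrt{27}$ at $\chi=2$, where the correction is $1/(12d)$. Since $\kappa$ is unimodal, \eqref{acexp} follows.

\section{No condensation of a second pattern}\label{a:nocond}

Define $\hat\kappa(h)=\kappa(h_c)$ for $h\le h_c$, and $\hat\kappa(h)=d\,\kappa(h)/h^2$ for $h>h_c$.

\begin{lemma}\label{l:nocond}
Let $\xi^1,\xi^2,\dots$ be uniform unit vectors, independent of each other and of $g$. If $h>0$, $s\ge0$ and $|v|^2+s^2\le1$, then
\[
\E\Big|h\xi^1+\sqrt d\sum_{\mu\ge2}v_\mu\xi^\mu+sg\Big|\le f(h)+(1-s)\hat\kappa(h).
\]
\end{lemma}

\begin{proof}
By continuity we may take $s>0$. Let $\cS_r$, $\cB_r$ and $\cK_r$ denote convolution with three probability measures: the uniform one on the sphere of radius $r$, the uniform one on the ball, and the one with density proportional to $(r^2-|y|^2)_+$. The divergence theorem and one radial integration give, for smooth $\varphi$,
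\begin{equation}\label{mv}
\frac{\partial}{\partial(r^2)}\cS_r\varphi=\frac1{2d}\cB_r\Delta\varphi,\qquad
(\cB_r-\cS_r)\varphi=-\frac{r^2}{d(d+2)}\cK_r\Delta\varphi .
\end{equation}
Put $f_s(y)=\E|y+sg|$ and $Q_s(y)=-\Delta^2f_s(y)=s^{-3}Q(y/s)$. By \eqref{mv}, $\kappa(h)=(\cB_h-\cS_h)\Delta f(0)$. Rescaling gives
\begin{equation}\label{kQ}
\frac{s\,r^2}{d(d+2)}\,\cK_rQ_s(0)=\kappa(r/s).
\end{equation}

We first reduce to one extra pattern by concavity in the squared field, as is done for Ising spins in \cite{Ali}. The function $\cS_h\Delta f_s$ is positive and superharmonic, so its ball averages decrease with the radius. By \eqref{mv}, $\cS_r\cS_hf_s(0)$ is then increasing and concave in $r^2$. The vector $\sqrt d\sum v_\mu\xi^\mu$ has a rotation-invariant law and mean squared norm $d|v|^2$. By Jensen's inequality, the expectation in the lemma is at most
\[
D(s)=\cS_h\cS_rf_s(0),\qquad r^2=d(1-s^2).
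\]

Now $D(1)=f(h)$ and $\partial_sf_s=s\Delta f_s$. So \eqref{mv} gives
\[
-D'(s)=\frac{s\,r^2}{d(d+2)}\,\cS_h\cK_rQ_s(0).
\]
A convolution of nonnegative radially nonincreasing functions is radially nonincreasing, as one sees by writing each as a superposition of indicators of balls. This applies to $\cK_rQ_s$ and $\cK_hQ_s$, and gives two bounds:
\[
\cS_h\cK_rQ_s(0)\le\cK_rQ_s(0),\qquad
\cS_h\cK_rQ_s(0)\le\cK_h\cK_rQ_s(0)\le\cK_hQ_s(0).
\]
By \eqref{kQ}, the first gives $-D'\le\kappa(r/s)\le\kappa(h_c)$. The second gives $-D'\le(r^2/h^2)\kappa(h/s)$, which is at most $d\,\kappa(h)/h^2$ when $h>h_c$. Integrating from $s$ to $1$ proves the lemma.
\end{proof}

We can now choose $h_1$. If $\alpha\ge\alpha_c$, then \eqref{hc} gives $\hat\kappa\le\sqrt\alpha$ everywhere, and we take $h_1=h_*$. If $\alpha<\alpha_c$, then $\hat\kappa(h_r)=d\sqrt\alpha/h_r^2<\sqrt\alpha$. We take $h_1\in(h_c,h_r)$ with $\hat\kappa(h_1)\le\sqrt\alpha$. In both cases
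\begin{equation}\label{good}
\hat\kappa(h)\le\sqrt\alpha\quad\text{and}\quad\Lambda(h)>0\qquad\text{for all }h>h_1 .
\end{equation}

\section{Proof of Theorem \ref{th1}}\label{a:th1}

We match a Gaussian comparison bound, of the kind used in \cite{Sto13}, with a message passing construction. This strategy appears in \cite{MR}, and the convergence argument for the iteration is that of \cite{Bolt}. The separation of large and small coordinates is the one used for the binary model in \cite{Ali}. In this Appendix $d$ and $\alpha$ are fixed.

\subsection{Preliminaries}

A product of spheres has Ricci curvature $d-2$. Therefore every $L$-Lipschitz function $Y$ of the entries of $\Xi$ satisfies \cite{Led}
\begin{equation}\label{conc}
\mathbb P(|Y-\E Y|\ge t)\le2e^{-(d-2)t^2/(2L^2)} .
\end{equation}
Realize the $\xi_i^\mu$ as the directions of the $d$-blocks of a standard Gaussian matrix $G$. Then $\E[G|\Xi]=c_d\Xi$, so $\E\|\Xi\|\le\E\|G\|/c_d$. By \eqref{conc} and Hoeffding's inequality, outside an event of exponentially small probability,
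\begin{equation}\label{typ}
\|\Xi\|\le C\sqrt N,\qquad\max_i\|K_i-(\alpha/d)I\|\le\eps .
\end{equation}

Let $Z$ be $\sqrt d\,\Xi$ without its first row, and put $\Psi_N(m)=N^{-1}\max\{|ZS|:m_1(S)=m\}$. By \eqref{H} and \eqref{typ},
\[
\Big|e_N(m)-\frac\alpha{2d}+\frac{m^2}2+\frac{\Psi_N(m)^2}{2d}\Big|\le\eps .
\]
Move each spin along a geodesic towards $\xi_i^1$, or towards $-\xi_i^1$. This takes any $S$ with overlap $m$ to some $S'$ with any prescribed overlap $m'$. Moreover $|S-S'|^2\le2N|m-m'|$, because $1-\cos(\vartheta-\vartheta')\le|\cos\vartheta-\cos\vartheta'|$ on $[0,\pi]$. Hence
\begin{equation}\label{holder}
|\Psi_N(m)-\Psi_N(m')|\le C|m-m'|^{1/2}.
\end{equation}
The law of $\Psi_N(m)$ does not depend on $\xi^1$, and $\Psi_N(m)$ concentrates exponentially by \eqref{conc}. So \eqref{conv} follows once we show
\begin{equation}\label{goal}
\E\Psi_N(M(h))\to\sqrt\alpha+W(h)\qquad\text{for each }h>h_1 .
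\end{equation}

\subsection{Replacing delocalized crosstalk by Gaussian noise}

\begin{lemma}\label{l:univ}
Let $\mathcal T$ be a compact set of pairs $(S,w)$, where $S$ is a spin configuration, $|w|\le1$ and $\|w\|_\infty\le\delta$. Let $y\in\R^{Nd}$ be fixed, and put $Y(Z)=N^{-1}\max_{\mathcal T}(y\cdot S+w\T ZS)$. If $G$ is a standard Gaussian matrix of the same size as $Z$, then
\[
|\E Y(Z)-\E Y(G)|\le\omega(\delta),
\]
where $\omega(\delta)\to0$ as $\delta\to0$, uniformly in $N$, $y$ and $\mathcal T$.
\end{lemma}

\begin{proof}
We use the standard interpolation \cite{CH}. Cover $\mathcal T$ by $e^{C_\eps N}$ closed cells of diameter $\eps$ in the metric $|S-S'|/\sqrt N+|w-w'|$. In each cell keep one point that maximizes $y\cdot S$. This changes both expectations by at most $C\eps$. Next replace the maximum by the sum over the kept points
\[
\mathcal F(Z)=b^{-1}\log\sum e^{b(y\cdot S+w\T ZS)},
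\]
with Gibbs average $\langle\cdot\rangle$. This changes $Y$ by at most $C_\eps/b$.

Take $G$ independent of $Z$ and put $Z(t)=\sqrt t\,Z+\sqrt{1-t}\,G$. Then
\[
\frac d{dt}\E\mathcal F(Z(t))=\frac12\sum_{\mu,i}\E\Big[\Big(\frac{Z_i^\mu}{\sqrt t}-\frac{G_i^\mu}{\sqrt{1-t}}\Big)\cdot\nabla_{\mu i}\mathcal F(Z(t))\Big].
\]
Expand the gradient in the block $(\mu,i)$ around zero. The terms of order zero and one have zero expectation, because $Z_i^\mu$ and $G_i^\mu$ have the same mean and covariance. The third derivatives of $\mathcal F$ in this block are at most $8b^2\langle|w_\mu|^3\rangle$.

Changing the block by a vector $x$ changes that average by a factor at most $e^{2b|x|}$. We may therefore compare with the Gibbs measure in which the block is zero, which is independent of the block, and then back. Each term is thus at most $C_b[t^{-1/2}+(1-t)^{-1/2}]\,\E\langle|w_\mu|^3\rangle$.

Since $\sum_\mu|w_\mu|^3\le\delta$, the total error is at most $C\eps+C_\eps/b+C_b\delta$. Choose $\eps$, then $b$, then $\delta$.
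\end{proof}

\subsection{Upper bound}

For every $m$,
\begin{equation}\label{up}
\Psi_N(m)+hm\le\frac1N\max_{S,\,|u|=1}\big(h\,\xi^1\cdot S+u\T ZS\big).
\end{equation}
Split $u=v+w$, where $v$ keeps the coordinates in $B=\{\mu:|u_\mu|>\delta\}$. Note that $|B|\le\delta^{-2}$. Round $v$ and $s=|w|$ towards zero on a fine finite grid, rescaling $w$ accordingly. By \eqref{typ} this costs at most $\eps$. It leaves polynomially many triples $(B,v,s)$, each with $|v|^2+s^2\le1$.

Fix one triple and condition on the patterns in $B\cup\{1\}$. Put $y_i=h\xi_i^1+\sqrt d\sum_{\mu\in B}v_\mu\xi_i^\mu$. By Lemma~\ref{l:univ}, we may replace the other rows by Gaussian ones.

Compare $y\cdot S+w\T GS$ with $y\cdot S+s\,g\cdot S+\sqrt N\,g'\cdot w$, where $g$ and $g'$ are independent standard Gaussian vectors. The two processes have the same mean. The variance of an increment of the second exceeds that of the first by
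\[
2(s^2-w\cdot w')(N-S\cdot S')\ge0 .
\]
By the Sudakov--Fernique inequality \cite{Cha}, the second has the larger expected maximum. After division by $N$, that expected maximum is at most $N^{-1}\sum_if_s(y_i)+s\sqrt{P/N}$.

Now apply \eqref{conc} to the other rows, and Hoeffding's inequality and Lemma~\ref{l:nocond} to the sum over $i$. Outside an event of exponentially small probability, the maximum for this triple is at most
\[
f(h)+(1-s)\hat\kappa(h)+s\sqrt\alpha+\omega(\delta)+\eps .
\]
By \eqref{good}, this is at most $f(h)+\sqrt\alpha+\omega(\delta)+\eps$. A union bound covers all triples. Since $f=W+hM$, \eqref{up} gives the upper bound in \eqref{goal}.

\subsection{Lower bound}

First replace $Z$ by $G$, and rotate each site so that $\xi_i^1=n$. Let $\varphi_\eps(x)=x/\max(|x|,\eps)$, and put
\[
q=\E|\varphi_\eps(g+hn)|^2,\qquad W_\eps=\E\operatorname{div}\varphi_\eps(g+hn),\qquad\gamma=\sqrt{\alpha/q}.
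\]
Let $\mathsf G=G/\sqrt{P-1}$. Starting from an independent standard Gaussian $z^0\in\R^{Nd}$ and $p^{-1}=0$, iterate
\[
X_i^k=\varphi_\eps(z_i^k+hn),\qquad p^k=\mathsf GX^k-\frac{\gamma W_\eps}\alpha\,p^{k-1},\qquad z^{k+1}=\gamma\,(\mathsf G\T p^k-X^k).
\]
This is the iteration of \cite[Theorem 1]{BMN}, with the Lipschitz maps $z\mapsto X$ and $p\mapsto\gamma p$. That theorem states the following. Uniformly pseudo-Lipschitz functions of finitely many iterates behave, in probability as $N\to\infty$, as if the $z^k$ and $p^k$ were centered Gaussian vectors with independent coordinates. Their covariances per coordinate are
\[
\operatorname{Cov}(p^k,p^l)=\alpha^{-1}\E\big[X_i^k\cdot X_i^l\big],\qquad\operatorname{Cov}(z^{k+1},z^{l+1})=\gamma^2\operatorname{Cov}(p^k,p^l).
\]

Thus each $z^k$ has variance $1$ and each $p^k$ has variance $q/\alpha$. The correlation $\varrho_k$ of $z^k$ and $z^{k+1}$ obeys $\varrho_0=0$ and $\varrho_{k+1}=\Theta(\varrho_k)$, where
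\[
\Theta(\varrho)=q^{-1}\E[\varphi_\eps(g+hn)\cdot\varphi_\eps(g'+hn)]
\]
and $g,g'$ are standard Gaussian vectors with correlation $\varrho$. By the Hermite expansion, $\Theta$ is a power series with nonnegative coefficients, and $\Theta(1)=1$. Since $d\ge3$, dominated convergence gives
\[
\Theta'(1)=q^{-1}\E\|\nabla\varphi_\eps(g+hn)\|_{\rm F}^2\ \longrightarrow\ 1-\Lambda(h)<1\qquad(\eps\to0).
\]
For small $\eps$, convexity gives $1-\varrho_{k+1}\le\Theta'(1)(1-\varrho_k)$, so $\varrho_k\to1$.

The correlation of $p^k$ and $p^{k-1}$ is also $\varrho_k$. The equation for $p^k$ therefore yields
\[
\lim_{k\to\infty}\lim_{N\to\infty}\frac{|GX^k|}N=\sqrt{\alpha q}\,\Big(1+\frac{\gamma W_\eps}{\alpha}\Big)=\sqrt{\alpha q}+W_\eps .
\]
As $\eps\to0$, the right side tends to $\sqrt\alpha+W(h)$ and the overlap of $X^k$ tends to $M(h)$. The fraction of sites with $|X_i^k|<1$ tends to zero. Normalizing those sites and using \eqref{holder} proves the lower bound in \eqref{goal} for Gaussian noise.

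Finally write $|GS|=\max_{|w|=1}w\T GS$. The law of $G$ is invariant under left rotations, so the optimal $w$ is uniform on the sphere. It satisfies $\|w\|_\infty\le\delta$ with probability tending to one. Apply Lemma~\ref{l:univ} with $y=0$ and $\mathcal T=\{m_1(S)=M(h),\ |w|=1,\ \|w\|_\infty\le\delta\}$, and let $\delta\to0$. This transfers the lower bound to $Z$, and proves \eqref{goal} and \eqref{conv}.

The error probability in \eqref{conv} allows a union bound over the patterns. By \eqref{kappa}, $e$ is strictly increasing if $\alpha\ge\alpha_c$, which gives (ii). If $\alpha<\alpha_c$, then $e$ decreases on $[M(h_1),m_r]$ and increases on $[m_r,1]$. The minimizer of $H$ on $\{m_1\ge M(h_1)\}$ then has overlap close to $m_r$, so it is a local minimum of $H$. This gives (i). \qed

\section{The effective landscape at large dimension}\label{a:eff}

From now on $\alpha=a/d$, and constants do not depend on $N$ or $d$. Let $e_\mu$ be the basis vectors of $\R^P$, and $u^3$ the vector with entries $u_\mu^3$. We write $\nabla$ for the gradient on the unit sphere, so $\nabla V_1(u)$ is the part of $Au+u^3$ orthogonal to $u$.

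\begin{lemma}\label{l:A}
We have $\|A\|\le2\sqrt a+o(1)$. If $\nu$ is the semicircle law on $[-2\sqrt a,2\sqrt a]$, then for every continuous function $p$,
\[
\max_{\mu,\mu'}\Big|p(A)_{\mu\mu'}-\delta_{\mu\mu'}\int p\,d\nu\Big|=o(1).
\]
\end{lemma}

\begin{proof}
The diagonal of $A$ vanishes. With the coupling of Appendix~\ref{a:th1}, $A$ is the conditional expectation of $d/(Nc_d^2)$ times the off-diagonal part of $GG\T$. Jensen's inequality and the Wishart edges $(1\pm\sqrt a/d)^2$ give
\[
\limsup_N\E\|A\|\le\frac d{c_d^2}\Big(2\sqrt a+\frac ad\Big).
\]
The extreme singular values of $\Xi$ concentrate by \eqref{conc}. This proves the first claim. In particular, $\|\Xi\|^2\le2N$ for large $d$.

For the second claim it now suffices to take a polynomial $p$. On the convex set $\|\Xi\|^2\le2N$, each entry of $p(A)$ is Lipschitz with a constant of order $N^{-1/2}$ at fixed $d$. By \eqref{conc}, all entries concentrate simultaneously. The off-diagonal entries have symmetric laws, by the symmetry $\xi^\mu\to-\xi^\mu$. The diagonal entries all have the same law, so they concentrate at the normalized trace.

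The Marchenko--Pastur law holds for independent isotropic rows whose bounded quadratic forms have variance $o(N^2)$ \cite{BZ}. Here that variance is $O(N)$ at fixed $d$, by the Poincar\'e inequality. The aspect ratio is $a/d^2$, and the image of this law under $t\mapsto d(t-1)$ tends to $\nu$.
\end{proof}

Let $p_k$ be the orthonormal polynomials of $\nu$, and put $b_k^\mu=p_k(A)e_\mu$ and $b^\mu_{-1}=0$. Then $b_0^\mu=e_\mu$. For fixed $k,l$, uniformly in $\mu,\mu'$,
\begin{equation}\label{b}
Ab_k^\mu=\sqrt a\,(b_{k+1}^\mu+b_{k-1}^\mu),\qquad b_k^\mu\cdot b_l^{\mu'}=\delta_{kl}\delta_{\mu\mu'}+o(1),\qquad\|b_{k}^\mu\|_\infty=o(1)\ \text{ if }k\ge1 .
\end{equation}

\begin{lemma}\label{l:step}
Put $r_i=|x_i(u)|$ and $\Phi(u)=N^{-1}\sum_ir_i$. Uniformly over unit vectors $u$,
\begin{gather}
\frac1N\sum_i(r_i-1)^2=\frac{1-\sum_\mu u_\mu^4}{2d}+o(1/d),\qquad
\frac1N\sum_i\min\{|r_i-1|^3,(r_i-1)^2\}=o(1/d),\label{var}\\
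\Phi(u)=1+\frac{V_1(u)-1/4}d+o(1/d).\label{Phi}
\end{gather}
Fix $\delta>0$. Uniformly over configurations $S$ with $|m(S)|\ge\delta$, the update $S'$ given by \eqref{versor} satisfies
\begin{equation}\label{step}
m(S')=\Phi(u)\,u+\frac1d\nabla V_1(u)+o(1/d),\qquad u=\frac{m(S)}{|m(S)|},
\end{equation}
where the error is measured in Euclidean norm.
\end{lemma}

\begin{proof}
\emph{One site.} For orthonormal $u,v$ put $x=x_i(u)$ and $y=x_i(v)$. Let $\zeta$ be the sum of $\big||x_i(w)|-1\big|$ over the four unit vectors $w=u,\ v,\ (u\pm v)/\sqrt2$. By \eqref{conc} and $\E|x_i(w)|^2=1$, the variable $\zeta$ is sub-Gaussian with scale $Cd^{-1/2}$.

We claim that $|x\cdot y|\le C\zeta|x|$. If $\zeta\le1/2$, this follows from polarization and $|x|\ge1/2$. Otherwise it follows from $|y|\le1+\zeta\le3\zeta$.

Consider the four functions
\begin{gather*}
F_1=(|x|-1)^2,\qquad F_2=\min\big\{\big||x|-1\big|^3,F_1\big\},\\
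F_3=(\varphi_{1/2}(x)-x)\cdot y,\qquad F_4=\min\{1,(3-4|x|)_+\}\,|y| .
\end{gather*}
Each is bounded in absolute value by $C\zeta^2$, and each has local Lipschitz constant at most $C(1+|x|+|y|)$.

For any $u$, a direct expansion gives $\E|x_i(u)|^4=|u|^4+\frac2d(|u|^4-\sum u_\mu^4)$. Differentiating along $v$ gives $\E[|x|^2x\cdot y]=-\frac2d\,u^3\cdot v$. We also have $1/\max(r,\frac12)-1=-\frac12(r^2-1)+O((r-1)^2)$ for all $r\ge0$. Hence, up to errors $O(d^{-3/2})$,
\[
\E F_1=\frac{1-\sum u_\mu^4}{2d},\qquad\E F_2=0,\qquad\E F_3=\frac{u^3\cdot v}d,\qquad\E F_4=0 .
\]

\emph{Uniformity.} The orthonormal pairs have a $d^{-2}$-net with $e^{CP\log d}$ points. Each $F_j$ is sub-exponential with scale $C/d$. By Bernstein's inequality, on the whole net its average over the sites differs from its mean by at most
\[
Cd^{-1}\sqrt{(P/N)\log d}=O(d^{-3/2}\sqrt{\log d}).
\]
Moving to the nearest net point costs $O(d^{-2})$, by Cauchy--Schwarz and $\|\Xi\|^2\le2N$. This proves \eqref{var}. Equation \eqref{Phi} follows from $r=\frac12(1+r^2)-\frac12(r-1)^2$ and $N^{-1}\sum r_i^2=1+u\T Au/d$.

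\emph{One step.} By \eqref{typ}, $\|K_i\|\le2a/d^2$. So $S_i'$ maximizes the scalar product with a vector $x_i(u)+O(d^{-2})$. It follows that
\[
u\cdot m(S')=N^{-1}\sum_iS_i'\cdot x_i(u)=\Phi(u)+O(d^{-2}).
\]
Now let $v$ be a unit vector orthogonal to $u$. On sites with $r_i\ge1/2$ we have $S_i'=\varphi_{1/2}(x_i(u))+O(d^{-2})$. On the other sites, replacing $S_i'$ by $\varphi_{1/2}(x_i(u))$ changes $S_i'\cdot x_i(v)$ by at most $2F_4$. Thus
\[
v\cdot m(S')=\frac1N\sum_i\big[x_i(u)\cdot x_i(v)+F_3\big]+o(1/d)=\frac{v\cdot(Au+u^3)}d+o(1/d),
\]
uniformly in $v$. This is \eqref{step}.
\end{proof}

\begin{lemma}\label{l:prof}
Let $0<\theta\le1$. Uniformly in $w\in[0,1]$, we have $\max\{V_\theta(u):|u|=1,\ |u_1|=w\}=\cV_\theta(w)+o(1)$.
\end{lemma}

\begin{proof}
Let $u_B$ be the restriction of $u$ to $B=\{1\}\cup\{\mu:|u_\mu|>\delta\}$, and put $s^2=1-|u_B|^2$. For fixed $\sigma\in(0,1)$ and $\lambda=\sqrt a(\sigma+1/\sigma)$, we have $\int(\lambda-t)^{-1}d\nu(t)=\sigma/\sqrt a$. Since $|B|\le1+\delta^{-2}$, Cauchy--Schwarz and Lemma~\ref{l:A} give
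\[
|u_B|^4\le(\lambda-u\T Au)\;u_B\T(\lambda-A)^{-1}u_B=(\lambda-u\T Au)\,|u_B|^2\big(\sigma/\sqrt a+o(1)\big).
\]
So $u\T Au\le\sqrt a(\sigma+s^2/\sigma)+o(1)$. If $u_B=0$, this follows instead from the bound on $\|A\|$. Choosing $\sigma$ close to $s$ in a grid of mesh $\delta$, we get
\begin{equation}\label{Vup}
V_\theta(u)\le\sqrt a\,s+\frac\theta4\sum_{\mu\in B}u_\mu^4+C\delta+o(1).
\end{equation}
The upper bound follows, because $\sum_Bu_\mu^4\le w^4+(1-w^2-s^2)^2$.

For the lower bound, take $s<1$ and
\[
u=\sum_{k\le k_0}s^k\big(w\,b_k^1+\sqrt{1-w^2-s^2}\,b_k^2\big).
\]
By \eqref{b}, letting $d\to\infty$ and then $k_0\to\infty$, we have $|u|\to1$ and $u_1\to w$, and $V_\theta(u)$ tends to the expression maximized in \eqref{cV}. The function $V_\theta$ has a bounded Lipschitz constant on bounded sets. This takes care of the normalization, of the exact value of $u_1$, and of $s$ near $1$.
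\end{proof}

\emph{Shape of the profile.} The $s$-derivative of the expression in \eqref{cV} is at least $\sqrt a-\frac{2\theta}{\sqrt{27}}(1-w^2)^{3/2}$. Wherever this is nonnegative,
\begin{equation}\label{shape}
\cV_\theta(w)=R(\sqrt{1-w^2}),\qquad R(s)=\sqrt a\,s+\frac\theta4(1-s^2)^2,\qquad R'(s)=\sqrt a-\theta s(1-s^2).
\end{equation}
If $a\ge a_c$, this holds for all $w$, and $R$ is strictly increasing. If $a<a_c$, it holds near $w_r$, because $\sqrt a\ge\frac23\theta s_r$. There $R$ has a strict local maximum at $s_r$. This proves Theorem~\ref{th2}(i).

For $s<1$, we have $R(s)>R(1)$ exactly when $\sqrt a<\frac\theta4(1-s)(1+s)^2$. The right side is largest at $s=1/3$, where it equals $8\theta/27$. Hence the unique global maximizer of $R$ is $s_r$ if $a<a_m$, and $1$ if $a>a_m$.

\section{Proof of Theorem \ref{th2}}\label{a:th2}

Draw $S$ from the Gibbs measure. Let $z$ be $m(S)$ plus an independent Gaussian vector with covariance $I/(\beta dN)$. For fixed $\delta$ and large $d$, the event $|z-m|>\delta$ has probability at most $e^{-c\delta^2dN}$. This is negligible on the scale of \eqref{ldp}, so it suffices to study $z$.

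The last term of \eqref{H} changes the Gibbs weight by a factor between $e^{-\beta aN/d}$ and $1$. Integrating out the spins, the density of $z$ is therefore proportional to $e^{N[\mathcal A(z)+o(1)]}$, where
\[
\mathcal A(z)=-\frac{\beta d|z|^2}2+\frac dN\sum_i\psi_d\big(\beta^2|x_i(z)|^2\big),\qquad
\psi_d(y)=\frac1d\log\E\,e^{d\sqrt y\,n\cdot\xi}=\frac1d\sum_k\log\Big(1+\frac{d^2y}{j_k^2}\Big).
\]
Here $j_k>d/2-1$ are the positive zeros of the Bessel function $J_{d/2-1}$, and $\sum j_k^{-2}=1/(2d)$. So $\psi_d$ is concave, and its first three derivatives are bounded uniformly in $d$ and $y$. The bounds on Bessel ratios in \cite{Amos} give
\[
\psi_d'(y)=\frac{I_{d/2}(d\sqrt y)}{2\sqrt y\,I_{d/2-1}(d\sqrt y)}\ \longrightarrow\ \psi'(y)=\frac1{1+\sqrt{1+4y}} .
\]
The bound on $\psi_d'''$ then gives $\psi_d''\to\psi''$, locally uniformly.

Since $\psi_d(y)\le\sqrt y$, we have $\mathcal A(z)\le-\beta d|z|^2/8$ for $|z|\ge4$, and this region is negligible. For $|z|\le4$, write $z=\rho u$ with $|u|=1$, and put $y=\beta^2\rho^2$. For all $r\ge0$,
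\[
\big|\psi_d(yr^2)-\psi_d(y)-y\psi_d'(y)(r^2-1)-2y^2\psi_d''(y)(r-1)^2\big|\le C\min\{|r-1|^3,(r-1)^2\}.
\]
Summing over the sites and using \eqref{var}, we obtain, uniformly in $\rho\le4$ and $u$,
\begin{equation}\label{Aexp}
\mathcal A(\rho u)=d\Big[\psi_d(\beta^2\rho^2)-\frac{\beta\rho^2}2\Big]+y\psi_d'(y)\,u\T Au+y^2\psi_d''(y)\Big(1-\sum_\mu u_\mu^4\Big)+o(1).
\end{equation}
The bracket converges to a strictly concave function of $\rho^2$, with its maximum at $\rho^2=1-T$. The other terms are bounded. So a fixed deviation of $\rho^2$ from $1-T$ costs order $d$ in $\mathcal A$. At $\rho^2=1-T$,
\[
y\psi'(y)=\frac{\beta-1}2,\qquad-y^2\psi''(y)=\frac{(\beta-1)^2}{2(2\beta-1)}=(\beta-1)\frac\theta4 .
\]
The terms of \eqref{Aexp} that depend on $u$ thus reduce to $(\beta-1)V_\theta(u)$.

The function $\mathcal A$ varies by $o(1)$ on balls of radius $d^{-2}$. The volume of such a ball differs from that of $\{|z|\le4\}$ by a factor $e^{O(P\log d)}=e^{No(1)}$. Hence the probability of a set is governed, to order $e^{No(1)}$, by the maximum of $\mathcal A$ on it. The upper bound holds for all sets, and the lower bound for unions of such balls. With Lemma~\ref{l:prof} and the continuity of $\cV_\theta$, this proves \eqref{ldp}.

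The same argument shows that $u$ concentrates on the near-maximizers of $V_\theta$. The maximum is $\max R+o(1)$. By \eqref{Vup}, a near-maximizer has $s$ close to the maximizer of $R$, and $\sum_Bu_\mu^4$ close to $(1-s^2)^2$. So $\|u\|_\infty$ is close to $w_r$ if $a<a_m$, and close to $0$ if $a>a_m$. This proves (ii). \qed

\section{Proof of Theorem \ref{th3}}\label{a:th3}

Suppose that $|m(t_0)|\ge\delta$ at some time $t_0$. By Lemma~\ref{l:step}, for all $t\ge t_0$,
\begin{equation}\label{eulerstep}
|m(t+1)|=\Phi(u(t))+o(1/d),\qquad u(t+1)=u(t)+\frac1d\nabla V_1(u(t))+o(1/d).
\end{equation}
To keep the errors from accumulating over long times, we use the classical Lyapunov function of synchronous dynamics \cite{Gol},
\[
\cL(t)=\frac1N\,S(t+1)\cdot\eta(t)=\frac1N\sum_i|\eta_i(t)| .
\]
It never decreases, because $N\cL(t+1)\ge S(t)\cdot\eta(t+1)=N\cL(t)$ by the symmetry of $J$. Also $\cL(t)=|m(t)|\Phi(u(t))+O(d^{-2})$. So \eqref{Phi} and \eqref{eulerstep} give, uniformly in $t>t_0$,
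\begin{equation}\label{lyap}
d\,(\cL(t)-1)=2V_1(u(t))-\tfrac12+o(1).
\end{equation}

We also need the stationary solutions of \eqref{chain} in $\ell^2$, with arbitrary norm and arbitrary $\lambda$. The equations with $k\ge1$ force a nonzero solution to be $y_k=y_0\sigma^k$, with $0<|\sigma|<1$ and $\lambda=\sqrt a(\sigma+1/\sigma)$. The equation with $k=0$ gives $y_0^2=\sqrt a/\sigma$. Hence $\sigma>0$ and
\begin{equation}\label{stat}
\sum_ky_k^2=\frac{\sqrt a}{\sigma(1-\sigma^2)}\ge\sqrt{\frac{27a}4}.
\end{equation}

\emph{Part (i).} By independence and \eqref{conc}, $\sum_{\mu\ge2}m_\mu(0)^2=O(d^{-2})$. So $u(0)=e_1+o(1)$. Equation \eqref{chain} is the gradient flow of $\mathcal E(y)=\sqrt a\sum y_ky_{k+1}+y_0^4/4$. Its trajectory on $[0,\tau_0]$ is compact in $\ell^2$, so its tails are uniformly small.

Put $\tilde u(\tau)=\sum_{k\le k_0}y_k(\tau)b_k^1$. By \eqref{b}, $\tilde u^3=y_0^3e_1+o(1)$ in Euclidean norm. So $\tilde u$ solves
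\[
\dot u=Au+u^3-\big(u\cdot(Au+u^3)\big)u
\]
up to an error that vanishes as $d\to\infty$ and then $k_0\to\infty$. This vector field has a bounded Lipschitz constant on bounded sets, and \eqref{eulerstep} is its Euler scheme with step $1/d$. Gronwall's inequality proves (i). It also gives $V_1(u(t))=\mathcal E(y(t/d))+o(1)$ for $t\le\tau_0d$.

\emph{Part (ii).} Write $s=s_r$, and let $\mathcal C$ be the set of unit sequences with $0\le y_{k+1}\le sy_k$ for all $k\ge0$. It is compact in $\ell^2$, it contains $y(0)$, and on it $y_0^2\ge1-s^2=w_r^2$.

We show that $\mathcal C$ is invariant. Let $y'=y+\eps'\,\partial\mathcal E/\partial y$ with $\eps'>0$, and put $\Delta_k=sy_k-y_{k+1}\ge0$. Then $y'\ge0$ and
\begin{align*}
sy_k'-y_{k+1}'&=\Delta_k+\eps'\sqrt a\,(\Delta_{k-1}+\Delta_{k+1})\qquad(k\ge1),\\
sy_0'-y_1'&=\Delta_0+\eps'\big[\sqrt a\,\Delta_1+(sy_0^2-\sqrt a)\,y_0\big].
\end{align*}
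Both are nonnegative, because $sy_0^2\ge s(1-s^2)=\sqrt a$. So the normalized step $y'/|y'|$ stays in $\mathcal C$. Letting $\eps'\to0$ shows that the flow stays in $\mathcal C$. In particular, $y_0(\tau)\ge w_r$ for all $\tau$.

By \eqref{stat}, the only stationary point in $\mathcal C$ is $y_k=w_rs^k$. A gradient flow in a compact set accumulates only at stationary points, so $y(\tau)$ converges to it. Therefore $\mathcal E(y(\tau))\to R(s_r)=\cV_1(w_r)$.

Take $\eps$ small. By \eqref{shape}, $\cV_1(w_r\pm\eps/2)\le\cV_1(w_r)-3\gamma$ for some $\gamma>0$. Choose $\tau_\eps$ such that $|y_0(\tau_\eps)-w_r|<\eps/4$ and $\mathcal E(y(\tau_\eps))\ge\cV_1(w_r)-\gamma$. By (i), \eqref{lyap} and the monotonicity of $\cL$,
\[
V_1(u(t))\ge\cV_1(w_r)-2\gamma\qquad\text{for all }t\ge\tau_\eps d .
\]
Now $V_1(u)\le\cV_1(|u_1|)+o(1)$ by Lemma~\ref{l:prof}, and $u_1$ moves by $O(1/d)$ per step. Hence $u_1$ can never cross $w_r\pm\eps/2$ again. Since $m_1(t)=u_1(t)+o(1)$ for $t\ge1$, this proves (ii).

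\emph{Part (iii).} We first show that there is $c>0$ such that, for large $d$,
\begin{equation}\label{grad}
|\nabla V_1(u)|\ge c\qquad\text{whenever }\|u\|_\infty\ge\eps/4 .
\end{equation}
There are $c$ and $k_0$ with the following property. No numbers $y_0,\dots,y_{k_0+1},\lambda$ with $|y_0|\ge\eps/4$, $\sum y_k^2\le1+c$ and $|\lambda|\le2\sqrt a+2$ satisfy the stationary equations for $k\le k_0$ up to an error $3c$. Otherwise a pointwise limit would be a nonzero stationary solution of norm at most one. This contradicts \eqref{stat}, since $a>4/27$.

Suppose now that $|u_\mu|\ge\eps/4$ and $|\nabla V_1(u)|<c$, where $\nabla V_1(u)=Au+u^3-\lambda u$. Put $y_k=b_k^\mu\cdot u$. By \eqref{b}, $\sum_{k\le k_0+1}y_k^2\le1+o(1)$. Since $\sum_{\mu'}|u_{\mu'}|^3\le1$, \eqref{b} also gives $b_k^\mu\cdot u^3=\delta_{k0}y_0^3+o(1)$. Taking the scalar product of $\nabla V_1(u)$ with each $b_k^\mu$ produces exactly such numbers. This contradiction proves \eqref{grad}.

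Consider any trajectory. Let $t_0$ be the first time at which $\max_\mu|m_\mu|\ge\eps$, and let $t>t_0$ be another such time. Then $\|u(t)\|_\infty\ge\eps/2$. By \eqref{eulerstep}, $\|u\|_\infty\ge\eps/4$ during the next $c'd$ steps, for some $c'>0$. By \eqref{grad}, each of these steps raises $V_1$ by at least $c^2/(2d)$.

By \eqref{lyap}, each such window therefore raises $d\,(\cL-1)$ by a fixed positive amount. This quantity never decreases and stays in a bounded interval. So there are only boundedly many disjoint windows, and they can be chosen to cover all the times in question. This proves (iii). \qed

\end{document}
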